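\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{url}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemm}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\Qlb}{\overline{\mathbb{Q}}_\ell}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Rep}{\mathrm{Rep}}
\newcommand{\Sat}{\mathrm{Sat}}
\newcommand{\Hck}{\mathcal{H}\mathrm{ck}}
\newcommand{\Div}{\mathrm{Div}}
\newcommand{\ULA}{\mathrm{ULA}}
\newcommand{\Det}{D_{\mathrm{\acute{e}t}}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\tGr}{\widetilde{\mathrm{Gr}}}
\newcommand{\tGrtwo}{\widetilde{\mathrm{Gr}}{}^{(2)}}
\newcommand{\tbox}{\mathbin{\widetilde{\boxtimes}}}
\newcommand{\IC}{\mathrm{IC}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\spe}{\mathrm{sp}}
\newcommand{\fus}{\phi^{\mathrm{fus}}}
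\newcommand{\zhu}{\phi^{\mathrm{Zhu}}}
\DeclareMathOperator{\Spd}{Spd}
\DeclareMathOperator{\Spa}{Spa}

\title{\Large A short comparison of the two monoidal structures on the Satake category in mixed characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Satake category of the Witt vector affine Grassmannian has two symmetric monoidal structures.
One is due to Zhu, and the other comes from the fusion product of Fargues and Scholze.
Bando proved that they coincide, and that so do the resulting geometric Satake equivalences.
We give a short proof of this theorem.
The cup product in Zhu's construction also constructs the fusion isomorphism, so the extension theorem for sheaves on $\Spd C\times\Spd C$ used in the original proof can be replaced by the connectedness of this space.
\end{abstract}

\section{Introduction}
The geometric Satake equivalence describes the representations of the dual of a reductive group in terms of perverse sheaves on an affine Grassmannian.
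In mixed characteristic, Zhu \cite{Zhu} established it for the Witt vector affine Grassmannian, and Fargues--Scholze \cite{FS} established it over the Fargues--Fontaine curve.
To pass results from one setting to the other, one has to know that the two equivalences agree.

Let $E$ be a finite extension of $\mathbb{Q}_p$, let $C$ be a completed algebraic closure of $E$, and let $k$ be the residue field of $C$.
Fix a prime $\ell\neq p$ and a reductive group scheme $G$ over $\cO_E$, with dual group $\widehat{G}$ over $\Qlb$.
Denote by $\Sat_k$ and $\Sat_C$ the Satake categories of $G$ over $\Spd k$ and $\Spd C$ with coefficients in $\Qlb$, by $\star$ the convolution product, and by $F_k$ and $F_C$ the total cohomology functors.

Zhu makes $F_k$ monoidal by means of equivariant cohomology.
Fusion makes $F_C$ monoidal, and this structure is carried to $F_k$ by nearby cycles; see \cite[Remark I.2.14]{FS} and \cite{B1}.
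Each construction leads to a symmetric monoidal structure on $(\Sat_k,\star)$ and to an equivalence with $\Rep(\widehat{G},\Qlb)$.
We give a new proof of the following theorem of Bando.

\begin{thm}[{\cite[Theorem 1.2]{B2}}]\label{thm:main}
The constructions of \cite{Zhu} and \cite{B1} give the same symmetric monoidal structure on $(\Sat_k,\star)$ and the same geometric Satake equivalence
\[
\Sat_k\xrightarrow{\ \sim\ }\Rep(\widehat{G},\Qlb).
\]
\end{thm}

Let us recall where the difficulty lies.
For $A,B\in\Sat_C$, the cohomology of the fusion product is a local system $F^2(A\ast B)$ on $(\Spd C)^2$.
On the diagonal it is $F_C(A\star B)$.
On the open locus $U$ where the two legs are disjoint, the K\"unneth formula identifies it with the constant sheaf $F_C(A)\otimes F_C(B)$.
The fusion isomorphism is obtained by extending this identification from $U$ to $(\Spd C)^2$ and restricting to the diagonal.
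The complement of $U$ is the union of all the translates of the diagonal by the Weil group.
The longest argument in \cite{B2}, the proof of its Lemma 4.1, is a local cohomology estimate showing that every section of a constant sheaf extends across this set.
Drinfeld's lemma is then used to show that $F^2(A\ast B)$ is constant, and finally the resulting extension is compared with Zhu's isomorphism.

Our observation is that the sections which have to be extended can be extended by a formula, and that this formula is Zhu's.

\begin{prop}[Proposition \ref{prop:key}]\label{prop:intro}
The K\"unneth isomorphism over $U$ extends uniquely to a morphism of local systems on $(\Spd C)^2$.
If $u\in F_C(A)$, and if $y$ is an equivariant class lifting $v\in F_C(B)$, then the extension sends $u\otimes v$ to the cup product $p_1^*u\cup p_2^*y$ on the convolution Grassmannian.
\end{prop}

The formula gives existence, and the connectedness of $(\Spd C)^2$ gives uniqueness.
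Thus one step both constructs the fusion isomorphism and identifies it with Zhu's.
We use neither the local cohomology estimate nor Drinfeld's lemma, and the comparison does not use the extension result \cite[Proposition VI.9.3]{FS} over $(\Div^1)^2$ either.

No result of \cite{B2} is assumed, but we owe three ideas to that paper: the reduction in \S\ref{sec:plan}, the way of lifting equivariant classes in Lemma \ref{lemm:lift}, and the product of classes over two legs, which is used there in the final comparison.
What is new is to let this product construct the extension.
In equal characteristic, the fusion construction is that of Beilinson--Drinfeld and Mirkovi\'c--Vilonen \cite{MV}.
Its agreement with the equivariant construction is stated in \cite[\S 2.3]{Zhu}; see also \cite[\S 3.3.4]{AR}.

As in \cite{B2}, a consequence is a geometric construction of Zhu's commutativity constraint, independent of the identity in the affine Hecke algebra used in \cite{Zhu}.
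We prove this in Corollary \ref{cor:comm}, which also recovers \cite[Proposition 1.1]{B2}.

\section{Notation}
\subsection{Notation on diamonds}
All v-stacks are defined on perfectoid spaces over $k$, and products are taken over $\Spd k$.
Let $\Div^1=\Spd\breve{E}/\varphi^{\mathbb{Z}}$ be the space of degree one divisors on the Fargues--Fontaine curve.
For a small v-stack $S$ over $\Div^1$ or over $\Spd\cO_{\breve{E}}$, we have the loop groups $L^+_SG\subset L_SG$, the affine Grassmannian and the local Hecke stack \cite[\S VI.1]{FS}, with projections
\[
S\xleftarrow{\ \pi\ }\Gr_S=L_SG/L_S^+G\xrightarrow{\ q\ }\Hck_S=[L^+_SG\backslash\Gr_S].
\]
In subscripts we shorten $\Spd k$, $\Spd\cO_C$, $\Spd C$ to $k$, $\cO_C$, $C$.
Over these three bases $G$ is split.
Sheaves and their cohomology over $\Spd k$ are identified with their counterparts on perfect schemes by \cite[\S 27]{Sch}; this identification is part of the statement of Theorem \ref{thm:main}.

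\subsection{Notation on categories}\label{ssc:cat}
The coefficient ring $\Lambda$ is $\Qlb$ unless we say otherwise.
As in \cite[\S\S 4--6]{B1}, categories with these coefficients, including those of local systems, are built from the torsion case $\Lambda=\cO_L/\ell^r$, with $L/\mathbb{Q}_\ell$ finite.
One takes the limit over $r$, inverts $\ell$, and takes the colimit over $L$.
We call this \emph{passing to the limit}.

Besides proper base change and the K\"unneth formula, we use two general facts on universally locally acyclic (ULA) complexes with torsion coefficients.
We apply them only to bounded parts of Grassmannians, where the maps are proper, representable in spatial diamonds and of finite dimension.
\begin{enumerate}
\item[(U1)] Being ULA is stable under base change and is v-local on the base.
Given $Y'\xrightarrow{g}Y\to S$, if $K$ on $Y$ is ULA over $S$ and $K'$ on $Y'$ is ULA over $Y$, then $g^*K\otimes K'$ is ULA over $S$.
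See \cite[\S IV.2]{FS}, in particular Proposition IV.2.26.
\item[(U2)] If $f\colon Y\to S$ is proper and $K$ is ULA over $S$, then $Rf_*K$ is locally constant with perfect fibers \cite[Corollary IV.2.12]{FS}.
\end{enumerate}

\subsection{Notation on geometric Satake}\label{ssc:sat}
Let $\Det^{\ULA}(\Hck_S)$ be the category of complexes with bounded support which are ULA over $S$, and let $\Sat_S$ be its subcategory of flat perverse objects.
For $A\in\Sat_S$ we also write $A$ for $q^*A$.
The sheaf
\[
F_S(A):=\bigoplus_n R^n\pi_*A
\]
is a local system on $S$ whose formation commutes with base change, and the functor $F_S$ is faithful \cite[Definition/Proposition VI.7.10]{FS}.
Over $k$ and over $C$ it is simply $H^*(\Gr_S,A)$.
An \emph{equivariant class} is an element $y\in H^*(\Hck_S,A)$, and we put $\overline{y}:=q^*y\in H^*(\Gr_S,A)$.

The convolution Grassmannian $\tGr_S:=L_SG\times^{L^+_SG}\Gr_S$ has maps
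\[
p_1\colon\tGr_S\to\Gr_S,\qquad p_2\colon\tGr_S\to\Hck_S,\qquad m\colon\tGr_S\to\Gr_S,
\]
sending $(g,h)$ to the classes of $g$, $h$ and $gh$.
For $A,B\in\Sat_S$, put $A\tbox B:=p_1^*A\otimes p_2^*B$, so that $A\star B=Rm_*(A\tbox B)$ on $\Gr_S$.
For $u\in H^*(\Gr_S,A)$ and $y\in H^*(\Hck_S,B)$, define
\begin{equation}\label{eqn:cup}
u\star y:=p_1^*u\cup p_2^*y\ \in\ H^*(\tGr_S,A\tbox B)=H^*(\Gr_S,A\star B).
\end{equation}
This product commutes with base change in $S$, since pullbacks and cup products do.

By \cite[Corollary VI.6.7]{FS}, the restriction functors
\begin{equation}\label{eqn:equiv}
\Det^{\ULA}(\Hck_k)\longleftarrow\Det^{\ULA}(\Hck_{\cO_C})\longrightarrow\Det^{\ULA}(\Hck_C)
\end{equation}
are equivalences.
We denote the restrictions of objects and of classes by subscripts $k$ and $C$.
These functors commute with convolution and identify the three Satake categories; the nearby cycle functor is $A_C\mapsto A_k$ \cite[\S 3.2]{B1}.
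Local systems on $\Spd\cO_C$ are constant \cite[Corollary 3.6]{B1}.
Hence, for $A\in\Sat_{\cO_C}$, the two fibers of $F_{\cO_C}(A)$ are identified by an isomorphism $\spe\colon F_C(A_C)\to F_k(A_k)$, and
\begin{equation}\label{eqn:sp}
\spe(u_C)=u_k\qquad\text{for all }u\in H^*(\Gr_{\cO_C},A).
\end{equation}
The structure of \cite[\S 3.4]{B1} on $(\Sat_k,F_k)$ is by definition the fusion structure on $(\Sat_C,F_C)$, transported along \eqref{eqn:equiv} and $\spe$.

\section{Plan of paper}\label{sec:plan}
Each of the two constructions includes a natural isomorphism
\[
\phi_{A,B}\colon F_k(A)\otimes F_k(B)\xrightarrow{\ \sim\ }F_k(A\star B).
\]
Together with the tautological identification $F_k(\IC_0)=\Qlb$ for the unit object, it makes $F_k$ a symmetric monoidal functor to vector spaces.
We claim that Theorem \ref{thm:main} follows once the two isomorphisms $\phi$ are known to be equal.

Indeed, $F_k$ sends the associativity, unit and commutativity constraints to those of vector spaces, transported by $\phi$.
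As $F_k$ is faithful, $\phi$ determines all three constraints.
It also determines the group $H=\mathrm{Aut}^{\otimes}(F_k)$ and the Tannakian equivalence $\Sat_k\simeq\Rep(H,\Qlb)$.
Each geometric Satake equivalence is this functor combined with an identification $H\cong\widehat{G}$ under which $F_k(\IC_\mu)$ has highest weight $\mu$ for all dominant $\mu$.
The choice of such an identification is immaterial.
Two choices differ by an automorphism of $\widehat{G}$ which acts trivially on the based root datum, that is, by conjugation by some $g\in\widehat{G}(\Qlb)$, and the action of $g$ is a monoidal isomorphism between the resulting functors.

We describe the fusion product in \S\ref{sec:prel}, and we prove the equality of the two isomorphisms $\phi$ in \S\ref{sec:two}.

\section{Preliminaries}\label{sec:prel}
\subsection{Restriction to the disjoint locus}
Let $U\subset(\Spd C)^2$ be the preimage of the complement of the diagonal in $(\Div^1)^2$.
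It is open, because $\Div^1$ is separated \cite[Proposition II.1.21]{FS}.

\begin{lemm}\label{lemm:conn}
The space $(\Spd C)^2$ is connected and $U$ is nonempty.
Consequently, for every local system $\mathcal{L}$ on $(\Spd C)^2$, the restriction map
\[
\Gamma((\Spd C)^2,\mathcal{L})\to\Gamma(U,\mathcal{L})
\]
is injective.
\end{lemm}
\begin{proof}
We have $\Spd C=\Spa C^\flat$.
For any small v-stack $Y$ over $k$, the pullback $\Det(Y,\mathbb{F}_\ell)\to\Det(Y\times\Spa C^\flat,\mathbb{F}_\ell)$ is fully faithful, by invariance under change of algebraically closed base field \cite[Theorem 1.13(ii)]{Sch}.
Taking $Y=\Spd C$ gives $H^0((\Spd C)^2,\mathbb{F}_\ell)=\mathbb{F}_\ell$, which proves connectedness.
The Fargues--Fontaine curve over $C^\flat$ has two distinct classical points and $(\Spd C)^2\to(\Div^1)^2$ is surjective, so $U\neq\emptyset$.

With torsion coefficients, the zero locus of a section of $\mathcal{L}$ is open and closed.
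If it contains $U$, it is therefore everything.
Injectivity is preserved by passing to the limit.
\end{proof}

\subsection{The convolution Grassmannian and the fusion product}
We recall the geometry of fusion from the proof of \cite[Definition/Proposition VI.9.4]{FS}.
An affinoid perfectoid space $T$ over $(\Spd C)^2$ gives two divisors $D_1,D_2$ on the Fargues--Fontaine curve $X_T$.
(Using its cover $\mathcal{Y}_T$ instead changes nothing in the comparison below.)
Let
\[
\rho\colon\tGrtwo\to(\Spd C)^2
\]
be the v-sheaf of chains $\cE_0\dashrightarrow\cE_1\dashrightarrow\cE_2$ of $G$-bundles on the completion along $D_1+D_2$, where $\cE_0$ is the trivial bundle and the $i$-th arrow is a modification at $D_i$.
Completing the $i$-th arrow along $D_i$ defines maps
\[
p_1\colon\tGrtwo\to\Gr_C,\qquad p_2\colon\tGrtwo\to\Hck_C.
\]
For $A,B\in\Sat_C$ we again put $A\tbox B:=p_1^*A\otimes p_2^*B$.
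On the Beilinson--Drinfeld Grassmannian, the fusion product $A\ast B$ is the direct image of $A\tbox B$ under the map which forgets $\cE_1$.
Its total cohomology over $(\Spd C)^2$ is thus
\[
F^2(A\ast B)=\bigoplus_nR^n\rho_*(A\tbox B).
\]

By Beauville--Laszlo gluing, a modification at $D_i$ is the same as a modification of the completion along $D_i$.
So forgetting $\cE_2$ gives a map $\tGrtwo\to\Gr_C\times\Spd C$, and this map is the twist of $\Gr_C\times\Gr_C\to\Gr_C\times\Spd C$ by the $L^+G$-torsor $\mathcal{P}$ of trivializations of $\cE_1$ on the completion along $D_2$.
We need its shape over two loci.
\begin{enumerate}
\item[(a)] Over the diagonal $\Delta\colon\Spd C\to(\Spd C)^2$, the triple $(\tGrtwo,p_1,p_2)$ is the triple $(\tGr_C,p_1,p_2)$ of \S\ref{ssc:sat}.
\item[(b)] Over $U$, the first arrow is an isomorphism along $D_2$, so it trivializes $\mathcal{P}$.
This gives the factorization isomorphism $\tGrtwo|_U\cong(\Gr_C\times\Gr_C)|_U$, under which $p_1=\pr_1$ and $p_2=q\circ\pr_2$.
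\end{enumerate}
By (a) and proper base change, $\Delta^*F^2(A\ast B)=F_C(A\star B)$.
By (b), we have the K\"unneth isomorphism
\begin{equation}\label{eqn:kunneth}
\kappa\colon F_C(A)\otimes F_C(B)\xrightarrow{\ \sim\ }F^2(A\ast B)|_U,\qquad u\otimes v\mapsto\pr_1^*u\cup\pr_2^*v,
\end{equation}
whose source is regarded as a constant sheaf on $U$.

\begin{lemm}\label{lemm:locsys}
The sheaf $F^2(A\ast B)$ is a local system on $(\Spd C)^2$.
\end{lemm}
\begin{proof}
We follow the usual argument, first with torsion coefficients.
Since $\mathcal{P}$ is v-locally trivial, $p_2^*B$ is ULA over $\Gr_C\times\Spd C$.
The pullback of $A$ to this space is ULA over $(\Spd C)^2$.
By (U1), $A\tbox B$ is ULA over $(\Spd C)^2$.
It is supported on a twisted product of finite unions of Schubert varieties, which is proper over $(\Spd C)^2$.
By (U2), $R\rho_*(A\tbox B)$ is locally constant with perfect fibers.
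The stalks of its cohomology sheaves are finite free on $U$ by \eqref{eqn:kunneth}, hence everywhere by connectedness.
In particular these sheaves commute with reduction of coefficients, and we may pass to the limit.
\end{proof}

\section{The two monoidal structures}\label{sec:two}
We show that both structures are given by the product \eqref{eqn:cup}.

\subsection{The first monoidal structure: equivariant cohomology}
Let $R=H^*_{L^+G}(\mathrm{pt},\Qlb)$.
For $A\in\Sat_k$, the equivariant cohomology $H^*(\Hck_k,A)$ is an $R$-bimodule.
Zhu's construction \cite[\S 2.3]{Zhu} consists of the following facts.
The two $R$-actions agree.
The map $y\mapsto\overline{y}$ induces an isomorphism
\begin{equation}\label{eqn:formal}
\Qlb\otimes_RH^*(\Hck_k,A)\cong F_k(A).
\end{equation}
Pulling back two equivariant classes along the two projections from $[L^+_kG\backslash\tGr_k]$ to $\Hck_k$ and multiplying them gives an isomorphism
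\begin{equation}\label{eqn:equivariant}
H^*(\Hck_k,A)\otimes_RH^*(\Hck_k,B)\cong H^*(\Hck_k,A\star B).
\end{equation}
The monoidal structure $\zhu$ of $F_k$ is obtained by applying $\Qlb\otimes_R-$ to \eqref{eqn:equivariant}.

The image of $x\otimes y$ under \eqref{eqn:equivariant} pulls back to $p_1^*\overline{x}\cup p_2^*y$ on $\tGr_k$.
So the definition of $\zhu$ says that
\begin{equation}\label{eqn:zhu}
\zhu(\overline{x}\otimes\overline{y})=\overline{x}\star y
\end{equation}
for all equivariant classes $x$ of $A$ and $y$ of $B$.

There are also enough equivariant classes over $\cO_C$ and over $C$.

\begin{lemm}\label{lemm:lift}
For $A\in\Sat_{\cO_C}$, the maps $y\mapsto\overline{y}_k$ and $y\mapsto\overline{y}_C$ from $H^*(\Hck_{\cO_C},A)$ to $F_k(A_k)$ and to $F_C(A_C)$ are surjective.
\end{lemm}
\begin{proof}
Take torsion coefficients first.
Let $Z\subset\Hck_{\cO_C}$ be a finite union of closed Schubert substacks containing the support of $A$, and let $\Lambda_Z$ be its constant sheaf, extended by zero.
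A complex with bounded support is ULA if its restriction to each Schubert cell is constant with perfect fibers \cite[Proposition VI.6.5]{FS}, so $\Lambda_Z$ is ULA.
We have $H^n(\Hck_{\cO_C},A)=\Hom(\Lambda_Z,A[n])$, and likewise over $k$.
Hence \eqref{eqn:equiv} shows that
\[
R\Gamma(\Hck_{\cO_C},A)\to R\Gamma(\Hck_k,A_k)
\]
is an isomorphism.
This remains true on passing to the limit.
The first map is now surjective by \eqref{eqn:formal}, and then so is the second by \eqref{eqn:sp}.
\end{proof}

\subsection{The second monoidal structure: fusion}
By definition, the fusion isomorphism
\[
\fus\colon F_C(A)\otimes F_C(B)\to F_C(A\star B)
\]
is the restriction to the diagonal of an extension of $\kappa$ to $(\Spd C)^2$; see \cite[\S VI.9]{FS} and \cite[\S 5.3]{B2}.
The next proposition constructs this extension and computes it.

\begin{prop}\label{prop:key}
For $A,B\in\Sat_C$, there is a unique morphism
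\[
\Phi\colon F_C(A)\otimes F_C(B)\to F^2(A\ast B)
\]
of local systems on $(\Spd C)^2$ with $\Phi|_U=\kappa$.
For $u\in F_C(A)$ and $y\in H^*(\Hck_C,B)$, it sends $u\otimes\overline{y}$ to the section defined by $p_1^*u\cup p_2^*y$.
In particular, $\fus=\Delta^*\Phi$ satisfies
\begin{equation}\label{eqn:fus}
\fus(u\otimes\overline{y})=u\star y.
\end{equation}
\end{prop}
\begin{proof}
By Lemmas \ref{lemm:conn} and \ref{lemm:locsys}, the global sections of $F^2(A\ast B)$ form a subspace of its sections over $U$.
The source of $\kappa$ is constant.
So $\Phi$ is unique, and it exists if $\kappa$ maps the vector space $F_C(A)\otimes F_C(B)$ into this subspace.

The class $p_1^*u\cup p_2^*y\in H^*(\tGrtwo,A\tbox B)$ defines a global section of $F^2(A\ast B)$.
By (b), its restriction to $U$ is
\[
\pr_1^*u\cup\pr_2^*q^*y=\kappa(u\otimes\overline{y}).
\]
By Lemma \ref{lemm:lift}, applied to the extension of $B$ to $\cO_C$, the tensors $u\otimes\overline{y}$ span $F_C(A)\otimes F_C(B)$.
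Hence $\Phi$ exists and has the stated form.
By (a), the same section restricts to $u\star y$ on the diagonal.
\end{proof}

\subsection{Proof of main theorem}
By \S\ref{sec:plan}, Theorem \ref{thm:main} follows from the next statement.

\begin{thm}\label{thm:compare}
For $A,B\in\Sat_{\cO_C}$, we have
\[
\spe\circ\fus_{A_C,B_C}=\zhu_{A_k,B_k}\circ(\spe\otimes\spe).
\]
\end{thm}
\begin{proof}
Let $x$ and $y$ be equivariant classes of $A$ and $B$ over $\cO_C$, and form $\overline{x}\star y\in H^*(\Gr_{\cO_C},A\star B)$.
Since \eqref{eqn:cup} commutes with base change, the equations \eqref{eqn:fus}, \eqref{eqn:sp} and \eqref{eqn:zhu} give in turn
\[
\spe\bigl(\fus(\overline{x}_C\otimes\overline{y}_C)\bigr)
=\spe\bigl((\overline{x}\star y)_C\bigr)
=(\overline{x}\star y)_k
=\zhu(\overline{x}_k\otimes\overline{y}_k).
\]
Here $\overline{x}_k\otimes\overline{y}_k=\spe(\overline{x}_C)\otimes\spe(\overline{y}_C)$, and the tensors $\overline{x}_C\otimes\overline{y}_C$ span $F_C(A_C)\otimes F_C(B_C)$ by Lemma \ref{lemm:lift}.
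\end{proof}

This completes the proof of Theorem \ref{thm:main}.
Finally, we show that the symmetric structure on the fusion side can be constructed without \cite{B2} and without Zhu's commutativity constraint.
We use \cite[Definition/Proposition VI.9.4]{FS}: the category $\Sat_{\Div^1}$ and the functor $F_{\Div^1}$ are symmetric monoidal, and the monoidal structure of $F_{\Div^1}$ is the restriction to the diagonal of an extension of the K\"unneth isomorphism to $(\Div^1)^2$.

\begin{cor}\label{cor:comm}
The maps $\fus$ form the unique monoidal structure on $F_C$ which is compatible with that of $F_{\Div^1}$ under the pullback $\Sat_{\Div^1}\to\Sat_C$.
There is a unique commutativity constraint on $\Sat_C$ for which $(F_C,\fus)$ is symmetric.
It is compatible with this pullback, and it corresponds to Zhu's constraint on $\Sat_k$.
\end{cor}
\begin{proof}
By Theorem \ref{thm:compare}, $\fus$ is a monoidal structure.
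The extension of the K\"unneth isomorphism over $(\Div^1)^2$ pulls back to $\Phi$, by the uniqueness in Proposition \ref{prop:key}.
This proves the compatibility with $F_{\Div^1}$.

Every object of $\Sat_C$ is a direct summand of a pullback from $\Div^1$.
Indeed, $\Sat_C\simeq\Sat_k$ is semisimple \cite[\S 2.1]{Zhu}, so it suffices to treat $\IC_\mu$.
Let $S\to\Div^1$ be the finite \'etale cover given by an unramified extension which splits $G$.
The standard perverse sheaf attached to $\mu$ lies in $\Sat_S$ \cite[Proposition VI.7.5]{FS}.
Its direct image lies in $\Sat_{\Div^1}$, and the pullback of this direct image to $\Spd C$ has $\IC_\mu$ as a constituent, hence as a summand.
The uniqueness of $\fus$ now follows from naturality.

Write $A$ and $B$ as summands of pullbacks $A'$ and $B'$, and let $c_{A,B}$ be the composite
\[
A\star B\hookrightarrow A'\star B'\xrightarrow{\ \sim\ }B'\star A'\twoheadrightarrow B\star A,
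\]
where the middle arrow is the pullback of the constraint over $\Div^1$.
By naturality, $\fus$ identifies $F_C(c_{A,B})$ with the map $u\otimes v\mapsto v\otimes u$.
Since $F_C$ is faithful, this property determines $c_{A,B}$, and it implies naturality, the identity $c_{B,A}c_{A,B}=\mathrm{id}$ and the hexagon axiom.
Zhu's constraint has the same property with respect to $\zhu$, so the two correspond by Theorem \ref{thm:compare}.
\end{proof}

\end{document}
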